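\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sq}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\DC}{\Delta_{\mathbb C}}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}

\title[Prescribed Hermitian-Yang-Mills tensors: a short proof]{A short proof of the existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Wang, Yang and Yau. If a holomorphic vector bundle over a compact K\"ahler manifold $(M,\omega_g)$ carries a metric with positive-definite Hermitian-Yang-Mills tensor, then the equation
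$$\Lambda_{\omega_g}\left(\sq R^h\right)=P$$
has exactly one solution $h$ for each positive-definite Hermitian tensor $P$. We prove the comparison principle by the second derivative test at one point, and deduce both halves of the continuity method from it. No Bochner formula, blow-up argument or formula for the linearized operator is needed. The proof applies unchanged to Hermitian manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two classical theorems produce metrics with given curvature on a compact K\"ahler manifold $(M,\omega_g)$. By Yau's solution of the Calabi conjecture \cite{Yau78}, each closed real $(1,1)$-form in $2\pi c_1(M)$ is the Ricci form of exactly one K\"ahler metric in $[\omega_g]$. By the Donaldson-Uhlenbeck-Yau theorem \cite{Don85,UY86}, each stable bundle $E$ over $M$ has a metric $h$ whose Chern curvature $R^h$ satisfies
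$$\Lambda_{\omega_g}\left(\sq R^h\right)=\lambda_E\cdot h$$
for a constant $\lambda_E$. The left-hand side, viewed as a Hermitian form on $E$, is the \emph{Hermitian-Yang-Mills tensor} of $h$. We denote it by
$$G(h):=\Lambda_{\omega_g}\left(\sq R^h\right)\in\Gamma(M,E^*\otimes\overline E^*).$$
Metrics and tensors are smooth unless we say otherwise.

Wang, Yang and Yau showed that this tensor can be prescribed \cite[Theorem~1.1]{WYY26a}, and with Fan they removed the K\"ahler assumption \cite{FWYY26}. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}\label{main}
Let $(M,\omega_g)$ be a compact Hermitian manifold, for instance a K\"ahler one, and let $E\to M$ be a holomorphic vector bundle carrying a Hermitian metric $h_0$ with $G(h_0)>0$. If $P\in\Gamma(M,E^*\otimes\overline E^*)$ is Hermitian and positive-definite, then exactly one Hermitian metric $h$ on $E$ satisfies
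\begin{equation}
\Lambda_{\omega_g}\left(\sq R^h\right)=P.
\end{equation}
\end{thm}

As in \cite{WYY26a}, we show that the set of attainable $P$ is open and closed, and we start from the following comparison principle. The statement is due to \cite{WYY26a,FWYY26}, where it is obtained by integral estimates. Section \ref{sec:comparison} proves it in a few lines.

\begin{thm}\label{comparison}
Let $h$ and $k$ be Hermitian metrics on a holomorphic vector bundle over a compact Hermitian manifold, and let $\lambda>0$. If $G(k)>0$ and $G(h)\leq\lambda G(k)$, then $h\leq\lambda k$.
\end{thm}

In \cite{WYY26a}, this principle supplies uniqueness and a $C^0$-bound, and the two halves of the continuity method require separate arguments. Closedness rests on a Calabi-type $C^1$-estimate, which uses a Bochner formula, the Bianchi identity and the derivative of the equation. For openness, the linearized operator is computed and then inverted by means of the K\"ahler identities and the Lax-Milgram theorem. The extensions to Higgs bundles \cite{FWYY26} and to a twisted equation \cite{WYY26b} follow the same plan. Xiong, Yang and Yau \cite{XYY26a} gave a second proof, by a flow, which also allows quasi-positive $P$; see also \cite{XYY26b}. It uses a parabolic comparison principle, a blow-up argument for the gradient, and parabolic regularity and decay estimates.

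Our observation is that Theorem \ref{comparison}, applied with $\lambda$ \emph{close to $1$}, makes these further arguments unnecessary.
\begin{itemize}
\item \emph{Closedness.} If the tensors $G(h_m)$ converge uniformly to a positive-definite limit, then the metrics $h_m$ are uniformly Cauchy. The equation is quadratic in the gradient, and for the small difference $h_m-h_\ell$ this term is absorbed by the linear $W^{2,p}$-estimate.
\item \emph{Openness.} If $u$ lies in the kernel of the linearization at $h$, then $G(h+tu)\leq(1+Ct^2)G(h)$. Hence $tu\leq Ct^2h$ for small $t$ of either sign, and $u=0$.
\end{itemize}
The analytic results that we quote are the $L^p$-theory of one fixed Laplacian, the Sobolev embedding theorem, the Fredholm alternative and the inverse function theorem.

\begin{remark}
The individual techniques have precedents. The proof of Theorem \ref{comparison} is a maximum principle argument of Ahlfors-Schwarz type; for related results on vector bundles, see \cite{Lem13,XYY24}. Donaldson \cite[Lemma~19]{Don85} showed by rescaling that uniformly convergent metrics with bounded Hermitian-Yang-Mills tensors are bounded in $W^{2,p}$; see also \cite[Lemma~6.4]{Sim88}. In place of rescaling, we use a device from the theory of scalar equations with quadratic gradient growth \cite{Tom69,AC78}: bound the difference of two nearby solutions by the maximum principle, and then interpolate. What this paper contributes is the reduction of Theorem \ref{main} to Theorem \ref{comparison} by these means.
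\end{remark}

\section{Background materials}

Let $(M,\omega_g)$ be a compact Hermitian manifold of complex dimension $n$, and let $E$ be a holomorphic vector bundle over it. Let $V\subset E^*\otimes\overline E^*$ be the real vector bundle of Hermitian forms on $E$, and $V^+\subset V$ the open subset of positive-definite forms. We write $\Herm^+(E)$ for the set of smooth sections of $V^+$.

In a local holomorphic frame, we regard vectors of $E$ as columns and a metric $h$ as a Hermitian matrix, so that $|v|_h^2=v^*hv$. The Chern connection has matrix $h^{-1}\p h$, and $R^h=h\,\bar\p(h^{-1}\p h)$. With $\DC=g^{i\bar j}\p_i\p_{\bar j}$ acting on each entry, this gives
\begin{equation}\label{local}
G(h)=-\DC h+g^{i\bar j}(\p_jh)^*\,h^{-1}\,(\p_ih).
\end{equation}
The last term is a positive semi-definite matrix.

Give $M$ the Riemannian metric underlying $g$, scaled so that its Laplacian has the same second-order part as $\DC$. Fix a fibre metric and a compatible connection $\nabla$ on $V$. All norms refer to these fixed data. Set
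$$D=\nabla^*\nabla+1.$$
Locally, $D$ and $-\DC$ differ by a linear operator of order at most one. Hence \eqref{local} takes the global form
\begin{equation}\label{structure}
G(h)=Dh+B(h,\nabla h),
\end{equation}
where $B:V^+\times_M(T^*M\otimes V)\to V$ is smooth, preserves fibres, and is a polynomial of degree two in its second argument. In particular, if $h$ takes values in a compact set $K\subset V^+$, then
\begin{equation}\label{growth}
|B(h,\nabla h)|\leq C_K\left(1+|\nabla h|^2\right).
\end{equation}

Fix an integer $p>2n$, and let $W^{s,p}$, $L^p$ and $C^s$ denote the usual spaces of sections of $V$. We use two standard facts, valid for each integer $s\geq0$ (see e.g.\ \cite[Appendix]{Bes87}).
\begin{enumerate}
\item[(A)] The elliptic, formally self-adjoint, strictly positive operator $D$ is an isomorphism $W^{s+2,p}\to W^{s,p}$.
\item[(B)] The space $W^{s+1,p}$ embeds compactly in $C^s$.
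\end{enumerate}
They give the usual regularity statement.

\begin{lemma}\label{regularity}
Let $u\in W^{2,p}$ solve $Du=F(u,\nabla u)$, where $F$ is a smooth fibre-preserving map defined near the image of $(u,\nabla u)$. Then $u$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $u\in W^{s+1,p}$ with $s\geq1$. Then $(u,\nabla u)$ is of class $W^{s,p}$, and also of class $C^{s-1}$ by (B). The chain rule gives $F(u,\nabla u)\in W^{s,p}$, so $u\in W^{s+2,p}$ by (A). Induction and (B) finish the proof.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

In this section we prove Theorem \ref{comparison} by examining a point where $h$ touches a multiple of $k$.

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $\mu$ be the maximum of $|v|_h^2$ on the unit sphere bundle of $k$, attained at $v\in E_x$. Then $h\leq\mu k$, and it suffices to show that $\mu\leq\lambda$.

Choose a holomorphic frame near $x$ in which $\p k(x)=0$. (In coordinates centred at $x$, multiply any holomorphic frame by the matrix $I-\sum_i z^i(k^{-1}\p_ik)(x)$.) Extend $v$ as a constant column. By \eqref{local}, at $x$ we have
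$$-\DC(v^*kv)=v^*G(k)v,\qquad -\DC(v^*hv)\leq v^*G(h)v.$$
The function $v^*(\mu k-h)v$ is non-negative and vanishes at $x$. Therefore, at $x$,
\begin{equation}\label{touch}
0\leq\DC\big(v^*(\mu k-h)v\big)\leq v^*\big(G(h)-\mu G(k)\big)v\leq(\lambda-\mu)\,v^*G(k)v.
\end{equation}
Since $G(k)>0$, we get $\mu\leq\lambda$.
\end{proof}

\section{An a priori estimate}

The following is the only a priori estimate that we need.

\begin{thm}\label{estimate}
Let $h_1,h_2,\dots$ be Hermitian metrics on $E$ with $G(h_m)>0$. Assume that $G(h_m)$ converges uniformly to a positive-definite tensor. Then the $h_m$ take values in a fixed compact subset of $V^+$ and are bounded in $W^{2,p}$.
\end{thm}

The proof uses a case of the Gagliardo-Nirenberg inequality. We recall its well-known derivation (cf.\ \cite[Section~12]{Ham82}).

\begin{lemma}\label{interpolation}
There is a constant $C$ such that every smooth section $u$ of $V$ satisfies
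$$\nm{\nabla u}_{L^{2p}}^2\leq C\nm{u}_{C^0}\nm{u}_{W^{2,p}}.$$
\end{lemma}

\begin{proof}
Integration by parts and H\"older's inequality give
\begin{align*}
\nm{\nabla u}_{L^{2p}}^{2p}
&=\int_M\left\langle u,\nabla^*\left(|\nabla u|^{2p-2}\nabla u\right)\right\rangle
\leq C\nm{u}_{C^0}\int_M|\nabla u|^{2p-2}|\nabla^2u|\\
&\leq C\nm{u}_{C^0}\nm{\nabla u}_{L^{2p}}^{2p-2}\nm{\nabla^2u}_{L^p}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
The constants $C_1,C_2,C_3$ below are independent of $m$ and $\ell$. By hypothesis, there are positive numbers $\eps_\ell\to0$ such that $e^{-\eps_\ell}G(h_\ell)\leq G(h_m)\leq e^{\eps_\ell}G(h_\ell)$ whenever $m\geq\ell$. Two applications of Theorem \ref{comparison} give
$$e^{-\eps_\ell}h_\ell\leq h_m\leq e^{\eps_\ell}h_\ell\qquad(m\geq\ell).$$
The case $\ell=1$ confines all the $h_m$ to a compact subset of $V^+$. The general case then yields
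\begin{equation}\label{cauchy}
\nm{h_m-h_\ell}_{C^0}\leq C_1\eps_\ell\qquad(m\geq\ell).
\end{equation}
Since $Dh_m=G(h_m)-B(h_m,\nabla h_m)$ and the $G(h_m)$ are uniformly bounded, (A) and \eqref{growth} give
\begin{equation}\label{linear}
\nm{h_m}_{W^{2,p}}\leq C_2\left(1+\nm{\nabla h_m}_{L^{2p}}^2\right).
\end{equation}
Substitute $h_m=h_\ell+u$ in \eqref{linear}, and apply Lemma \ref{interpolation} and \eqref{cauchy} to $u$. We obtain
$$\nm{u}_{W^{2,p}}\leq A_\ell+2C_2\nm{\nabla u}_{L^{2p}}^2\leq A_\ell+C_3\eps_\ell\nm{u}_{W^{2,p}},$$
where $A_\ell=\nm{h_\ell}_{W^{2,p}}+C_2\big(1+2\nm{\nabla h_\ell}_{L^{2p}}^2\big)$ does not depend on $m$. Now fix $\ell$ with $C_3\eps_\ell\leq1/2$. Then $\nm{h_m-h_\ell}_{W^{2,p}}\leq2A_\ell$ for all $m\geq\ell$.
\end{proof}

\section{Proof of the main result}

In this section we prove Theorem \ref{main}. Give $\Herm^+(E)$ the topology of uniform convergence, and put
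$$\mathscr R=\left\{P\in\Herm^+(E)\ \middle|\ P=G(h)\text{ for some }h\in\Herm^+(E)\right\}.$$
We begin with closedness.

\begin{thm}\label{closed}
The set $\mathscr R$ is closed in $\Herm^+(E)$.
\end{thm}

\begin{proof}
Let $G(h_m)\in\mathscr R$ converge uniformly to $P\in\Herm^+(E)$. By Theorem \ref{estimate} and (B), a subsequence of $\{h_m\}$ converges weakly in $W^{2,p}$, and strongly in $C^1$, to a positive-definite section $h$. Passing to the limit in \eqref{structure} gives $Dh=P-B(h,\nabla h)$. By Lemma \ref{regularity}, $h$ is smooth, and so $P=G(h)\in\mathscr R$.
\end{proof}

\begin{thm}\label{open}
The set $\mathscr R$ is open in $\Herm^+(E)$.
\end{thm}

\begin{proof}
By (B), the positive-definite sections form an open set $\mathscr U\subset W^{2,p}$, and \eqref{structure} defines a continuously differentiable map $G:\mathscr U\to L^p$. Let $h$ be a smooth metric with $G(h)>0$, and let $\mathscr L:W^{2,p}\to L^p$ be the derivative of $G$ at $h$. By \eqref{structure}, $\mathscr L-D$ is a first-order operator with smooth coefficients, so it is compact by (B). By (A) and the Fredholm alternative, $\mathscr L$ is an isomorphism provided that it is injective.

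Suppose that $\mathscr Lu=0$. Then $u$ is smooth by Lemma \ref{regularity}, and Taylor's formula gives $G(h+tu)=G(h)+O(t^2)$ uniformly on $M$. Since $G(h)>0$, there is a constant $C>0$ such that
$$G(h+tu)\leq(1+Ct^2)\,G(h)$$
for all small real $t$. Theorem \ref{comparison} gives $h+tu\leq(1+Ct^2)h$, that is, $tu\leq Ct^2h$. Dividing by $|t|$ and letting $t\to0$ from each side, we get $\pm u\leq0$. Hence $u=0$.

By the inverse function theorem, $G(\mathscr U)$ contains an $L^p$-neighbourhood of $G(h)$. Thus each $P\in\Herm^+(E)$ uniformly close to $G(h)$ equals $G(k)$ for some $k\in\mathscr U$, and $k$ is smooth by Lemma \ref{regularity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\Herm^+(E)$ is convex, hence connected. Its subset $\mathscr R$ is closed, open and contains $G(h_0)$. Therefore $\mathscr R=\Herm^+(E)$, which proves existence. If $G(h)=G(k)=P$, then Theorem \ref{comparison} with $\lambda=1$ gives $h\leq k$ and $k\leq h$, which proves uniqueness.
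\end{proof}

We close with two extensions that come from the same argument.

\begin{remark}
No derivative of $P$ enters Theorem \ref{estimate}. Suppose that in Theorem \ref{main} the positive-definite tensor $P$ is only continuous. Approximating it uniformly by smooth tensors and arguing as in Theorem \ref{closed}, we obtain a solution $h\in W^{2,p}$.

If $P\in C^{s,\alpha}$ with $s\geq0$ and $0<\alpha<1$, take $p$ so large that $W^{2,p}\subset C^{1,\alpha}$. By Schauder theory, $D:C^{q+2,\alpha}\to C^{q,\alpha}$ is an isomorphism for each $q\geq0$. Applying this to $Dh=P-B(h,\nabla h)$ for $q=0,\dots,s$ gives $h\in C^{s+2,\alpha}$. The solution is unique in this class, because the proof of Theorem \ref{comparison} works for $C^2$ metrics. This recovers the H\"older version of the theorem, stated for $s>1$ in \cite[Section~5]{WYY26a}.
\end{remark}

\begin{remark}
Let $Z:V^+\to V$ be smooth, fibre-preserving and homogeneous of degree one, and assume that
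$$v^*Z(h)v\geq v^*Z(k)v\qquad\text{whenever }h\leq k\text{ and }hv=kv.$$
At the contact point in Section \ref{sec:comparison} we have $(\mu k-h)v=0$, so \eqref{touch} holds with $G+Z$ in place of $G$. In \eqref{structure}, $Z$ can be included in $B$. Hence Theorems \ref{main} and \ref{comparison} hold for $G+Z$.

One example is $Z(h)=-ch$ with $c\in\mathbb R$, which gives \cite[Theorem~1.2]{WYY26b}. Another is
$$Z(h)=g^{i\bar j}\left(h\theta_ih^{-1}\theta_j^*h-\theta_j^*h\theta_i\right)$$
for a Higgs field $\theta=\theta_i\,dz^i$. Here the assumption holds because $h\leq k$ implies $h^{-1}\geq k^{-1}$. This gives \cite[Theorem~1.1]{FWYY26}.
\end{remark}

\end{document}
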